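\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ia}{\mathscr{I}_{\alpha}}
\newcommand{\Ja}{\mathscr{J}_{\alpha}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}

\begin{document}
\title{Transitive Projection Rules and Pythagorean Divergences:\\ A Classification Without Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csisz\'ar proved that regular, subspace-transitive, and local projection rules are generated by Bregman divergences of sum form. Kumar and Sundaresan observed that relative $\alpha$-entropy yields a rule with the first two properties but not the third, and raised the problem of describing all such rules. The problem is solved here in every dimension at least three, with no added hypothesis. The rules are of exactly two types, affine and logarithmic, and those that minimize some function are generated by Bregman divergences in a projective chart or by logarithmic divergences. These two classes are also shown to be the only continuous divergences with the Pythagorean property on linear families. Two further axioms, symmetry and preservation of odds, single out the one-parameter family containing the relative $\alpha$-entropies.
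\end{abstract}

\section{Introduction}

Let $D$ be a divergence, and let $v$ minimize $D(\cdot,u)$ on a set $L$ defined by linear constraints. For squared Euclidean distance and for relative entropy,
\begin{equation}\label{eq:pyth}
D(x,u)=D(x,v)+D(v,u)\qquad\forall x\in L .
\end{equation}
The relative $\alpha$-entropy $\Ia$ also has this \emph{Pythagorean property} when $v$ has full support \cite{Sun,KS1}. Kumar and Sundaresan \cite{KS2} used it to reduce robust estimation on a power-law family to a minimization under linear constraints.

We shall determine all continuous divergences that satisfy (\ref{eq:pyth}). We shall also answer a more basic question in which no divergence is given: which rules for updating a prior under linear constraints give the same result whether the constraints are imposed at once or accumulated in stages? Both answers come from one structure theorem, whose proof assumes no differentiability.

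Section \ref{sec:mot} gives the background. Section \ref{sec:set} contains the definitions and a summary of the results. The structure theorem is proved in Section \ref{sec:str}. It is applied to projection rules in Section \ref{sec:rules}, to divergences in Section \ref{sec:div}, and to $\Ia$ in Section \ref{sec:alpha}. Section \ref{sec:epi} concludes, and an integrability argument is given in the Appendix.

\section{Motivations}\label{sec:mot}

\subsection{Forward and reverse projections}

Fix $v\in L$, and let $\mathbb{M}$ be the set of all $u$ whose forward projection on $L$ is $v$. For $x\in L$, identity (\ref{eq:pyth}) shows that $D(x,\cdot)$ is minimized on $\mathbb{M}$ at $v$. A reverse projection on $\mathbb{M}$ is therefore a forward projection on $L$. For relative entropy, $\mathbb{M}$ is an exponential family, and this is the duality between maximum likelihood and maximum entropy. For $\Ia$, it is a power-law family \cite{KS2}. One would like to know every divergence for which this argument is available.

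Two classes of examples are known. One consists of the Bregman divergences \cite{Bre,AN}. The other consists of the logarithmic divergences of Pal and Wong \cite{PW} and Wong \cite{Won}, which are related to Kurose's divergences on statistical manifolds of constant curvature \cite{Kur}. The closest converse is due to Wong \cite{Won}: a smooth statistical manifold that is dually projectively flat, with constant nonzero curvature, is locally induced by a logarithmic divergence. The dually flat case is classical \cite{AN}. These results assume the geometry and construct a divergence that induces it. Jones and Byrne \cite{JB} derived the Bregman form from an orthogonality requirement, within the class of distances given by integrating a pointwise discrepancy.

\subsection{Axioms for inference}

Csisz\'ar \cite{Csi} studied abstract rules that select a point of $L$ given a prior $u$. He proved that a regular, subspace-transitive, and local rule is generated by a Bregman divergence of sum form. Locality says, roughly, that constraints on disjoint groups of coordinates are processed separately, and it is this axiom that supplies a function to be minimized. Separation axioms play a similar role in the work of Shore and Johnson \cite{SJ} and, recently, of Tr\'esor, van de Laar, and de Vries \cite{TLV}.

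Kumar and Sundaresan showed that the $\Ia$-projection rule with $\alpha<1$ is regular and subspace-transitive, but not local. They list among the motivations of their work an unfinished attempt to characterize all regular and subspace-transitive rules \cite[Sec.~I]{KS1}. That is the problem solved below.

\section{The Setting and Contributions}\label{sec:set}

Let $V$ be a real vector space of dimension $d+1$, where
\[
d\ge 3 .
\]
Let $S$ be a nonempty, convex, relatively open subset of an affine hyperplane of $V$ that misses the origin. The dual space $V^*$ is then the space of affine functions on $S$. The main example is the \emph{open simplex} of probability measures with full support on a finite alphabet $\X$, with $V=\R^{\X}$ and $|\X|\ge4$. Csisz\'ar's other two domains, $\R^d$ and its positive orthant, are also covered.

\begin{definition}[Linear family]
A \emph{linear family} is a nonempty intersection of $S$ with a linear subspace of $V$. Those of dimension $1$, $2$, and $d-1$ are called lines, planes, and hyperplanes. Families of a given dimension converge when their linear spans do.
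\end{definition}

For $E\subset S$, let $E^\perp$ be the set of $f\in V^*$ vanishing on $E$. We write $[f]=\{x\in S\colon f(x)=0\}$ and call $f$ an \emph{equation} of $[f]$.

\begin{definition}[Projection rule \cite{Csi}]
A \emph{projection rule} assigns to each $u\in S$ and each linear family $L$ a point $\Pi_Lu\in L$, with $\Pi_Lu=u$ if $u\in L$. It is \emph{regular} if the following hold for each $u$.
\begin{itemize}
\item \emph{Consistency:} if $L'\subset L$ and $\Pi_Lu\in L'$, then $\Pi_{L'}u=\Pi_Lu$.
\item \emph{Distinctness:} for $v\ne u$, at most one hyperplane $H$ has $\Pi_Hu=v$.
\item \emph{Continuity:} $L\mapsto\Pi_Lu$ is continuous on the families of each dimension.
\end{itemize}
It is \emph{subspace-transitive} if $\Pi_{L'}\Pi_Lu=\Pi_{L'}u$ whenever $L'\subset L$. It is \emph{generated} by a function $E\colon S\times S\to\R$ if $\Pi_Lu$ is always the unique minimizer of $E(\cdot,u)$ on $L$.
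\end{definition}

Continuity in the prior $u$ is not assumed, and a generating function need not be measurable.

\begin{definition}[Pythagorean divergence]
A \emph{divergence} is a continuous function $D\colon S\times S\to[0,\infty)$ that vanishes exactly on the diagonal. It is \emph{Pythagorean} if (\ref{eq:pyth}) holds whenever $v$ is a local minimizer of $D(\cdot,u)$ on a linear family $L$.
\end{definition}

Minimizers are not required to exist on every $L$. This allows for $\Ia$ with $\alpha>1$, whose projections can lie on the boundary of the simplex \cite{KS2}.

\begin{definition}[Bregman and logarithmic divergences]\label{def:can}
Let $h\in V^*$ be positive on $S$. The \emph{projective chart} $x\mapsto\bar x=x/h(x)$ maps $S$ onto a convex open subset $\bar S$ of $\{h=1\}$ and preserves linear families. A \emph{projective Bregman divergence} is a function
\begin{equation}\label{eq:breg}
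D(x,u)=\varphi(\bar x)-\varphi(\bar u)-d\varphi_{\bar u}(\bar x-\bar u),
\end{equation}
where $\varphi$ is $C^1$ and strictly convex on $\bar S$. A \emph{logarithmic divergence} is a function
\begin{equation}\label{eq:log}
D(x,u)=c\,\log\frac{dN_u(x)}{N(x)} .
\end{equation}
Here $c\neq0$; the function $N$ is positive, $C^1$, and homogeneous of degree one on the open cone generated by $S$; $cN$ is strictly concave on $S$; and $dN_u(x)>0$ for all $x,u\in S$.
\end{definition}

On the simplex, $\Ia$ is (\ref{eq:log}) with $N(x)=(\sum_ix_i^\alpha)^{1/\alpha}$ and $c=\alpha/(1-\alpha)$. To describe rules, we replace the gradients in (\ref{eq:breg}) and (\ref{eq:log}) by arbitrary continuous maps.

\begin{definition}[Score]
A \emph{score} on an open convex set $W\subset S$ is a family $(s_u)_{u\in W}$ of functions on $W$, with $s_u-s_{u'}$ nonconstant for $u\ne u'$, of one of two types:
\[
\text{\emph{affine:}}\quad s_u(x)=-\frac{F_u(x)}{h(x)},\qquad\qquad
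\text{\emph{logarithmic:}}\quad s_u(x)=\log\theta_u(x).
\]
Here $h,F_u,\theta_u\in V^*$, the forms $h$ and $\theta_u$ are positive on $W$, and $F_u$ and $\theta_u$ are continuous in $u$. The \emph{parameter} of $u$ is $F_u$ modulo $\R h$, or $\theta_u$ modulo scaling. We define a function $\Gamma$ and a continuous one-form $\omega$ by
\[
\Gamma(x,v,u)=(s_v-s_u)(x)-(s_v-s_u)(v),\qquad \omega_v=(ds_v)_v .
\]
\end{definition}

\begin{lemma}\label{lem:score}
A score has the following properties.
\begin{itemize}
\item[(a)] The map from $u$ to its parameter is a homeomorphism onto an open set.
\item[(b)] For $u\ne u'$, let $A(u,u')$ be $\spn\{h,F_u-F_{u'}\}$ or $\spn\{\theta_u,\theta_{u'}\}$, according to the type. If $L$ meets $W$, then $s_u-s_{u'}$ is constant on $L\cap W$ if and only if $A(u,u')\cap L^\perp\ne\{0\}$. The level sets of the functions $s_u-s_{u'}$ determine the type, and they determine $h$, or each $\theta_u$, up to a positive factor.
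\item[(c)] $\Gamma(x,v,u)$ has the same sign as $(\omega-ds_u)_v(x-v)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) This is a continuous injection between $d$-dimensional manifolds, so invariance of domain applies.

(b) The first assertion is immediate. The level sets are thus pieces of hyperplanes whose equations span $A(u,u')$. By (a), $\bigcap_{u'\neq u}A(u,u')$ equals $\R h$ or $\R\theta_u$, and it is independent of $u$ only in the first case.

(c) In the affine case, the second quantity is $\Gamma(x,v,u)h(x)/h(v)$. In the logarithmic case, it is $\theta_v(x)/\theta_v(v)-\theta_u(x)/\theta_u(v)$, and $\Gamma$ is the difference of the logarithms of these two ratios.
\end{IEEEproof}

\begin{lemma}\label{lem:exact}
Suppose that $\omega=dG$, and put $D_0(x,u)=s_u(x)-s_u(u)-G(x)+G(u)$. Then
\begin{equation}\label{eq:three}
D_0(x,v)+D_0(v,u)-D_0(x,u)=\Gamma(x,v,u).
\end{equation}
If $cD_0$ is positive off the diagonal, it has the form (\ref{eq:breg}) or (\ref{eq:log}) on $W$, according to the type. Every divergence in Definition \ref{def:can} arises in this way.
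\end{lemma}

\begin{IEEEproof}
Identity (\ref{eq:three}) follows by substitution. In the affine case take $\varphi(\bar x)=-cG(x)$, whose differential at $\bar u$ is the restriction of $cF_u$. In the logarithmic case extend $N=e^G$ homogeneously; Euler's identity gives $dN_u=N(u)\theta_u/\theta_u(u)$. Positivity of $cD_0$ is then strict convexity of $\varphi$, or strict concavity of $cN$. Conversely, given (\ref{eq:breg}) or (\ref{eq:log}), take for $F_u$ the linear extension of $d\varphi_{\bar u}$ that vanishes at a fixed point of $S$, or take $\theta_u=dN_u$. By (\ref{eq:three}), $\Gamma(u,v,u)\ne0$ for $u\ne v$, so this is a score.
\end{IEEEproof}

We shall use the following form of \emph{Pexider's theorem} \cite{RB}. If continuous functions satisfy $\Phi_1(a)+\Phi_2(b)=\Phi_3(a+b)$ on an open connected subset of $\R^2$, then they are affine, with a common slope, on the intervals where they are evaluated.

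\subsection{Summary of the contributions}

\begin{itemize}
\item Theorem \ref{thm:rules} shows that the regular, subspace-transitive rules are exactly those given by a monotone and coercive score. Example \ref{ex:plane} shows that $d\ge3$ is needed.
\item Theorem \ref{thm:gen} shows that if such a rule is generated by any function, then it is generated by (\ref{eq:breg}) or (\ref{eq:log}). Example \ref{ex:skew} gives a rule that is generated by no function.
\item Theorem \ref{thm:div} shows that (\ref{eq:breg}) and (\ref{eq:log}) are the only Pythagorean divergences.
\item Theorem \ref{thm:alpha} characterizes the $\Ia$ family, both among rules and among divergences.
\end{itemize}

\section{Hyperplanes of Agreement}\label{sec:str}

We say that two priors $u$ and $u'$ \emph{agree on} $L$ if $\Pi_Lu=\Pi_Lu'$. The aim of this section is to show that the hyperplanes on which two priors agree form a pencil, and to recover a score from these pencils. To cover divergences whose minimizers need not exist, we work with rules that are only partly defined.

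\begin{definition}[Partial rule]\label{def:partial}
Let $W\subset W'\subset S$ be nonempty open convex sets. A \emph{partial rule} assigns a point $\Pi_Lu\in L$ to each $u\in W$ and each $L$ meeting $W'$, subject to the following.
\begin{itemize}
\item[(a)] $\Pi_Lu=u$ if $u\in L$, and $\Pi_Lu\in W'$ if $L$ meets $W$.
\item[(b)] Consistency and continuity hold, and distinctness holds for $v\in W'$.
\item[(c)] Priors that agree on $L$ agree on every $L'\subset L$ meeting $W'$.
\end{itemize}
\end{definition}

A regular, subspace-transitive rule is a partial rule with $W=W'=S$. In this section a partial rule is fixed, and all priors lie in $W$.

\subsection{Existence}

The first lemma concerns a single prior and is essentially in \cite{Csi}.

\begin{lemma}\label{lem:normal}
For $v\in W'\setminus\{u\}$ there is a form $n_v(u)\in v^\perp$, taking the value $1$ at $u$ and continuous in $v$, with the following properties.
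\begin{itemize}
\item[(a)] For $L\ni v$, we have $\Pi_Lu=v$ if and only if $n_v(u)\in L^\perp$.
\item[(b)] If $\ell$ is the line through $v$ and $x\neq v$, then $\Pi_\ell u=v+t(x-v)$, where $t$ has the sign of $n_v(u)(x)$.
\end{itemize}
With the convention $n_u(u)=0$, (a) and (b) also hold for $v=u$.
\end{lemma}

\begin{IEEEproof}
Suppose $\Pi_Lu=v$ and $\dim L\le d-2$. Choose directions $e_1,e_2$ independent modulo those of $L$, and let $L_t$ be the family spanned by $L$ and the direction $e(t)=e_1\cos t+e_2\sin t$. The coordinate of $\Pi_{L_t}u$ along $e(t)$ is continuous in $t$ and has opposite values at $0$ and $\pi$. It vanishes for some $t$, and then $\Pi_{L_t}u=v$ by consistency.

By iteration, every $L$ with $\Pi_Lu=v$, including $\{v\}$, lies in a hyperplane $H$ with $\Pi_Hu=v$. This $H$ is unique by distinctness, and it misses $u$. Let $n_v(u)$ be its normalized equation. Consistency completes the proof of (a). Continuity in $v$ follows from the uniqueness of $H$, the continuity axiom, and compactness of the Grassmannian.

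For (b), write the projection of $u$ on the line through $v$ with direction $e\ne0$ as $v+t(e)e$. The function $t$ is continuous and odd, vanishes exactly where $n_v(u)(e)=0$, and satisfies $t(u-v)=1$.
\end{IEEEproof}

\begin{lemma}\label{lem:agree}
Let $u\ne u'$ and $p\in W'$.
\begin{itemize}
\item[(a)] The priors $u,u'$ agree on some hyperplane through $p$.
\item[(b)] If $n_p(u),n_p(u')$ are linearly independent, every such hyperplane is $[n_p(u)-c\,n_p(u')]$ for some $c>0$.
\item[(c)] If $u,u'$ agree on a family $L$ meeting $W$, they agree on some hyperplane containing $L$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) We use a parity argument of Borsuk--Ulam type, which needs only the continuity axiom. Fix a Euclidean structure, and let $H_\nu$ be the hyperplane through $p$ with unit normal $\nu$. Then $w(\nu)=\Pi_{H_\nu}u-\Pi_{H_\nu}u'$ is continuous, even, and orthogonal to $\nu$. If it had no zero, $w/|w|$ would be an even self-map of the sphere homotopic to the identity. This is impossible, since even maps have even degree \cite[Sec.~2.2]{Hat}.

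(b) The priors agree on every line through $p$ in such a hyperplane $H$. By Lemma \ref{lem:normal}(b), the two forms have the same sign everywhere on $H$. Their restrictions to $H$ are therefore positive multiples of each other.

(c) Let $w\in W'$ be the common projection on $L$. Both $n_w(u)$ and $n_w(u')$ vanish on $L$, and at least one is nonzero. If they are linearly dependent, both priors project to $w$ on the hyperplane defined by a nonzero one. Otherwise apply (a) and (b) at $w$.
\end{IEEEproof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:lambda}
For each $p\in W$ there is a map $\lambda_p\colon W\to p^\perp$, with $\lambda_p(u)$ a positive multiple of $n_p(u)$, whose image affinely spans $p^\perp$ and which has the following property. If $\lambda_p(u)\ne\lambda_p(u')$, then $u,u'$ agree on $[\lambda_p(u)-\lambda_p(u')]$ and on no other hyperplane through $p$.
\end{lemma}

\begin{IEEEproof}
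Drop the subscript $p$, and call priors \emph{independent} if their forms $n(\cdot)$ are linearly independent. These forms span $p^\perp$. Otherwise they would all vanish at some $x\in W\setminus\{p\}$, whereas $n(x)(x)=1$. Since $d\ge3$, each independent pair extends to an independent triple.

(i) For an independent pair, let $C(u,u')$ be the set of $c>0$ such that $u,u'$ agree on $[n(u)-c\,n(u')]$. By Lemma \ref{lem:agree}(a),(b) and continuity, it is a nonempty compact subset of $(0,\infty)$.

Let $u_1,u_2,u_3$ be independent, and write $n_i=n(u_i)$ and $C_{ij}=C(u_i,u_j)$. For $c\in C_{12}$ and $c'\in C_{23}$, all three priors agree on $[n_1-cn_2]\cap[n_2-c'n_3]$. By Lemma \ref{lem:agree}(c), some $c''\in C_{13}$ satisfies
\[
n_1-c''n_3\in\spn\{n_1-cn_2,\;n_2-c'n_3\}.
\]
This forces $c''=cc'$. Hence $C_{12}C_{23}\subset C_{13}$.

Let $\delta_{ij}=\delta_{ji}$ be the diameter of $\log C_{ij}$. We obtain $\delta_{13}\ge\delta_{12}+\delta_{23}$, and likewise $\delta_{23}\ge\delta_{21}+\delta_{13}$. Thus $\delta_{12}=0$. Each $C(u,u')$ is therefore a single number $c(u,u')=1/c(u',u)$, and
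\begin{equation}\label{eq:cocycle}
c(u_1,u_2)\,c(u_2,u_3)=c(u_1,u_3)\quad\text{for independent triples.}
\end{equation}

(ii) We next find $r>0$ on $W\setminus\{p\}$ with $c(u,u')=r(u')/r(u)$ for all independent pairs. Call a pair \emph{good} if this equation holds. By (\ref{eq:cocycle}), if two pairs in an independent triple are good, so is the third.

Fix $a\ne p$. Put $r(a)=1$, and $r(u)=c(a,u)$ for $u$ independent of $a$. An independent pair $u,u'$ of such priors is good if $a,u,u'$ are independent. If they are not, choose $b$ with $n(b)\notin\spn\{n(u),n(u')\}$. Then $(u,b)$ and $(u',b)$ are good, and hence so is $(u,u')$.

For each remaining $u\ne p$, put $r(u)=r(b)/c(u,b)$ with $b$ independent of $a$. By (\ref{eq:cocycle}), choices $b,b'$ with $a,b,b'$ independent give the same value. Any other two choices can be compared with a third in this way. So $r$ is well defined, and all independent pairs are good.

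(iii) Put $\lambda(u)=r(u)n(u)$ and $\lambda(p)=0$. The image affinely spans $p^\perp$. The stated property holds for independent pairs by construction, and for pairs containing $p$ by Lemma \ref{lem:normal}(a).

It remains to consider $\lambda(u)\ne\lambda(u')$ nonzero and proportional. Then $u,u'$ agree on $[n(u)]$. Suppose they also agree on a different hyperplane $[f]$ through $p$. Choose $z$ with $n(z)\notin\spn\{n(u),f\}$. The three priors agree on $[f]\cap[\lambda(z)-\lambda(u)]$. By Lemma \ref{lem:agree}(c) and the independent case, $\lambda(z)-\lambda(u')$ vanishes on this family. Hence
\[
\lambda(u)-\lambda(u')\in\spn\{f,\;\lambda(z)-\lambda(u)\},
\]
contrary to the linear independence of $n(u),f,n(z)$.
\end{IEEEproof}

\begin{lemma}\label{lem:inj}
Each $\lambda_p$ is injective.
\end{lemma}

\begin{IEEEproof}
For $u\ne u'$, let $B(u,u')$ be the set of $p\in W$ that lie on at least two hyperplanes on which $u,u'$ agree. For $p\notin B(u,u')$, denote the only such hyperplane by $K_p(u,u')$. By continuity, hyperplanes of agreement through points tending to such a $p$ converge to $K_p(u,u')$.

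If $\lambda_p(u)=\lambda_p(u')$, Lemma \ref{lem:lambda} shows that $u,u',z$ agree on $[\lambda_p(z)-\lambda_p(u)]$ whenever this form is nonzero. These forms span $p^\perp$. Together with the same lemma, this gives two facts: $p\in B(u,u')$ if and only if $\lambda_p(u)=\lambda_p(u')$, and for $z\neq u$,
\begin{equation}\label{eq:transfer}
p\in B(u,u')\setminus B(u,z)\quad\Longrightarrow\quad u,u'\text{ agree on }K_p(u,z).
\end{equation}
Put $B=B(u,u')$. Since $\lambda_u(u)=0\ne\lambda_u(u')$, we have $u\notin B$. It suffices to show that $B$ is closed and open in the connected set $W$.

Let $p_k\in B$ tend to $p\in W$. Exchanging $u$ and $u'$ if necessary, assume $p\ne u$. Choose $z_1,z_2$ with $n_p(u),n_p(z_1),n_p(z_2)$ linearly independent. This independence persists at $p_k$ for large $k$. By (\ref{eq:transfer}), $u,u'$ agree on $K_{p_k}(u,z_i)$, and in the limit they agree on the two distinct hyperplanes $K_p(u,z_i)$. So $B$ is closed. The same holds for every $B(u,z)$.

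Now let $p\in B$. Choose $z_1,z_2,z_3$ such that the forms $\lambda_p(z_i)-\lambda_p(u)$ are linearly independent, and put $H_i=K_p(u,z_i)$. By (\ref{eq:transfer}), $H_2\cap H_3\cap W\subset B$. Take a line $\ell\subset H_2\cap H_3$ through $p$ that is not contained in $H_1$. For $q$ near $p$, the hyperplane $K_q(u,z_1)$ is defined and close to $H_1$. It therefore meets $\ell$ at a point $q'$ near $p$, and it equals $K_{q'}(u,z_1)$. As $q'\in B$, (\ref{eq:transfer}) shows that $u,u'$ agree on $K_q(u,z_1)$. In the same way they agree on $K_q(u,z_2)$. These two hyperplanes are distinct for $q$ near $p$, so $q\in B$.
\end{IEEEproof}

Thus, for $u\ne u'$, each $p\in W$ lies on exactly one hyperplane of agreement,
\[
K_p(u,u')=[\lambda_p(u)-\lambda_p(u')],
\]
and this hyperplane is continuous in $p$.

\subsection{Pencils and the structure theorem}

The next argument is in the spirit of the closure constructions of web geometry \cite{BB}.

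\begin{lemma}\label{lem:zigzag}
Suppose $\lambda_p(u_0),\lambda_p(u_1),\lambda_p(u_2)$ are not collinear. Then there is a three-dimensional subspace $U\subset V^*$ that contains the equations of all three hyperplanes $K_q(u_i,u_j)$ for every $q$ near $p$.
\end{lemma}

\begin{IEEEproof}
Call the three hyperplanes $X_q,Y_q,Z_q$. Near $p$ they are distinct, and they have equations that sum to zero. So the equations of any two span a space containing those of the third.

Take a plane through $p$ that meets $X_p\cap Y_p$ only at $p$. Choose affine coordinates $(a,b)$ on it in which $X_p,Y_p,Z_p$ cut out the lines $b=0$, $b=a$, and $b=-a$. Choose $\rho>0$ so small that the square $|a|,|b|\le2\rho$ lies in $W$ and, for $q$ in the square, the three lines have slopes in $(-\frac14,\frac14)$, $(\frac12,2)$, and $(-2,-\frac12)$, respectively.

For small $\varepsilon>0$, the hyperplane $X^\varepsilon=X_{(0,\varepsilon)}$ cuts out the graph of an affine function $\tau_\varepsilon$. On $[-2\rho,2\rho]$, this function tends uniformly to zero with $\varepsilon$. It is also positive there, because $X^\varepsilon$ and $X_p$ cannot meet in $W$. Let $U_\varepsilon$ be spanned by the equations of $X_p,Y_p,X^\varepsilon$. It has dimension three, since $p\notin X^\varepsilon$.

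Starting at $p$, follow the $Y$-line up to $X^\varepsilon$, follow the $Z$-line from there down to $X_p$, and repeat. At each turning point two of the three equations are already in $U_\varepsilon$, so the third is too. Each round increases $a$ by at least $\min\tau_\varepsilon>0$ and at most $4\max\tau_\varepsilon$. Exchanging $Y$ and $Z$ moves in the opposite direction. As $\varepsilon\to0$, the turning points on $X_p$ therefore become dense in the segment $I=\{|a|\le\rho,\ b=0\}$.

Let $U$ be a subsequential limit of $U_\varepsilon$. By continuity, it contains the equations of $Y_q$ and $Z_q$ for all $q\in I$. For any $q\in W$ near $p$, both $Y_q$ and $Z_q$ meet $I$, so their equations lie in $U$. Hence so do those of $X_q$.
\end{IEEEproof}

\begin{lemma}\label{lem:pencil}
For $u\ne u'$, the equations of the hyperplanes $K_p(u,u')$, $p\in W$, span a two-dimensional space $A(u,u')$. For every $p\in W$,
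\begin{equation}\label{eq:slice}
A(u,u')\cap p^\perp=\R\,\big(\lambda_p(u)-\lambda_p(u')\big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given $p$, choose $z_1,z_2$ so that the images of $u,u',z_1,z_2$ under $\lambda_p$ are affinely independent. Let $U_i$ be given by Lemma \ref{lem:zigzag} for $u,u',z_i$. For $q\notin K_p(u,u')$, the hyperplane $K_q(u,u')$ misses $p$. Hence $U_i\not\subset p^\perp$, and
\[
U_i\cap p^\perp=\spn\{\lambda_p(u')-\lambda_p(u),\;\lambda_p(z_i)-\lambda_p(u)\}.
\]
In particular $U_1\ne U_2$. As $q$ ranges over any sufficiently small neighborhood of $p$, the equations of $K_q(u,u')$ span a subspace of $U_1\cap U_2$ of dimension at least two. They therefore span exactly $U_1\cap U_2$. This space is locally constant in $p$, hence constant. It is not contained in $p^\perp$, which gives (\ref{eq:slice}).
\end{IEEEproof}

\begin{theorem}\label{thm:structure}
For every partial rule there is a score on $W$ with the following property. Priors $u,u'\in W$ agree on a family $L$ meeting $W$ if and only if $s_u-s_{u'}$ is constant on $L\cap W$.
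\end{theorem}

\begin{IEEEproof}
Fix $o\in W$ and write $\lambda=\lambda_o$. By (\ref{eq:slice}),
\[
\ell(u,z)=\{f\in A(u,z)\colon f(o)=1\}
\]
is an affine line in $V^*$ with direction $\lambda(z)-\lambda(u)$. By Lemma \ref{lem:zigzag}, lines $\ell(u,z)$ and $\ell(u,z')$ with different directions are coplanar, so they meet.

Three pairwise meeting lines with independent directions are concurrent. For fixed $u$, choose three such lines $\ell(u,z_i)$, and call their common point $\theta_u$. The direction of any other $\ell(u,z)$ forms an independent triple with two of the chosen directions. So all the lines $\ell(u,z)$ pass through $\theta_u$.

It follows that $\theta_u-\theta_z=\kappa(u,z)(\lambda(u)-\lambda(z))$ for some scalar $\kappa(u,z)$. Summing around a triple with noncollinear images under $\lambda$ shows that its three scalars are equal. Any two pairs are linked by a chain of such triples. Hence $\kappa$ is constant, and with $h=\theta_o$,
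\begin{equation}\label{eq:theta}
\theta_u=h+\kappa\lambda(u),\qquad A(u,z)=\spn\{\theta_u,\;\lambda(z)-\lambda(u)\}.
\end{equation}
If $\theta_u$ vanished at some $p\in W$, then (\ref{eq:slice}) would make every $\lambda_p(z)-\lambda_p(u)$ a multiple of $\theta_u$, contrary to Lemma \ref{lem:lambda}. Since $\theta_u(o)=1$, the form $\theta_u$ is positive on $W$.

We now show that $\lambda$ is continuous. For $v\ne u$, the priors $u,v$ agree on $[n_v(u)]$, so $A(u,v)=\spn\{\theta_u,n_v(u)\}$. This space is continuous in $v$. By (\ref{eq:slice}), so is the line joining $\lambda(u)$ to $\lambda(v)$. Given $v_0$, choose $u_1,u_2$ with $\lambda(v_0),\lambda(u_1),\lambda(u_2)$ not collinear. For $v$ near $v_0$, the point $\lambda(v)$ is the intersection of two nonparallel lines that vary continuously.

If $\kappa=0$, take the affine score given by $h$ and $F_u=\lambda(u)$. If $\kappa\ne0$, take the logarithmic score given by $\theta_u$. By (\ref{eq:theta}), the spaces $A(u,u')$ in Lemmas \ref{lem:score} and \ref{lem:pencil} coincide. Finally, by Lemma \ref{lem:agree}(c) and (\ref{eq:slice}), distinct priors agree on $L$ exactly when $A(u,u')\cap L^\perp\ne\{0\}$.
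\end{IEEEproof}

\section{Regular and Subspace-Transitive Rules}\label{sec:rules}

\subsection{The classification}

Call a score on $S$ \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item \emph{Monotonicity:} $\Gamma(u,v,u)>0$ for all $u\ne v$. According to the type, this reads
\[
(F_u-F_v)(\bar u-\bar v)>0\qquad\text{or}\qquad\theta_u(v)\,\theta_v(u)>\theta_u(u)\,\theta_v(v).
\]
\item \emph{Coercivity:} for all $x,u\in S$, the set $\{v\in S\colon\Gamma(x,v,u)\le0\}$ is compact.
\end{itemize}

\begin{theorem}\label{thm:rules}
The following hold.
\begin{itemize}
\item[(a)] For every regular, subspace-transitive rule there is an admissible score such that $\Pi_Lu$ is the unique $v\in L$ satisfying, according to the type,
\begin{equation}\label{eq:rule}
F_v-F_u\in L^\perp+\R h\qquad\text{or}\qquad\theta_v\in L^\perp+\R\theta_u .
\end{equation}
\item[(b)] For every admissible score, (\ref{eq:rule}) has a unique solution $v\in L$, and it defines a regular, subspace-transitive rule.
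\item[(c)] No rule is of both types.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Condition (\ref{eq:rule}) says that $s_u-s_v$ is constant on $L$.

(a) A point $v\in L$ equals $\Pi_Lu$ exactly when $u,v$ agree on $L$. So Theorem \ref{thm:structure} gives (\ref{eq:rule}), and it remains to prove admissibility.

Distinct priors $u,v$ do not agree on the line joining them, so $\Gamma(u,v,u)\ne0$. The set of such pairs is connected, so this quantity has a constant sign $\sigma$. By Lemmas \ref{lem:score}(c) and \ref{lem:normal}(a), $\sigma\Gamma(x,v,u)$ has the sign of $n_v(u)(x)$. Lemma \ref{lem:normal}(b) now gives
\begin{equation}\label{eq:ball}
\{v\colon\sigma\Gamma(x,v,u)\le0\}=\bigcup_{\text{lines }\ell\ni x}\operatorname{conv}\{x,\Pi_\ell u\},
\end{equation}
which is compact by the continuity axiom. The score is thus admissible if $\sigma=1$. In the affine case we can arrange this by replacing $F$ with $-F$.

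Suppose that $\sigma=-1$ in the logarithmic case. Let $C$ be the open cone generated by $S$, and let $C^*$ be the cone of forms nonnegative on $C$. By Lemma \ref{lem:score}(a), the positive multiples of the $\theta_u$ form an open subset of $V^*$ contained in $C^*$.

Let $y$ be a point of $\partial C$ nearest to some point of $C$. A ball inside $C$ touches $\partial C$ at $y$, so the forms in $C^*$ that vanish at $y$ make up a single ray. In particular $y\ne0$, and $\theta_u(y)>0$ for all $u$. Choose $v_k\in S$ with $v_k/|v_k|\to y/|y|$ and $\theta_{v_k}/|\theta_{v_k}|\to\eta\in C^*\setminus\{0\}$. The $v_k$ leave every compact subset of $S$. By (\ref{eq:ball}), for fixed $x,u$ and large $k$,
\[
\theta_{v_k}(x)\,\theta_u(v_k)<\theta_{v_k}(v_k)\,\theta_u(x).
\]
In the limit, $\eta(y)\theta_u-\theta_u(y)\eta\in C^*$. This forces $\eta(y)\ne0$. The form also vanishes at $y$, so it lies on the ray above. All the $\theta_u$ then lie in one space of dimension at most two, a contradiction.

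(b) If $v,v'$ are both solutions, then $s_v-s_{v'}$ is constant on $L$, and monotonicity gives $v=v'$.

For existence, let $\dim L\geq1$. Let $X$ be the vector field on $L$ that represents the restriction of $\omega-ds_u$ in a Euclidean structure. By Lemma \ref{lem:score}(c), its zeros are the solutions. Fix $x\in L$. Coercivity gives a compact convex neighborhood $K$ of $x$ in $L$ with $X(v)\cdot(x-v)>0$ on $\partial K$. So $X$ has degree $\pm1$ on $K$, and it has a zero there.

If $L_k\to L$, identify the affine hull of $L_k$ with that of $L$ by isometries tending to the identity. The corresponding fields converge uniformly on $K$. For large $k$ they have the same degree, and hence zeros in $K$. Every limit point of these zeros is the unique zero of $X$. This proves continuity.

Consistency, subspace-transitivity, and $\Pi_Lu=u$ for $u\in L$ are immediate from (\ref{eq:rule}). Distinctness holds because the level set of $s_u-s_v$ through $v\ne u$ is a single hyperplane.

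(c) The rule determines the level sets of each $s_u-s_{u'}$, since these are the hyperplanes of agreement. Apply Lemma \ref{lem:score}(b).
\end{IEEEproof}

The restriction on the dimension cannot be removed.

\begin{example}\label{ex:plane}
When $d=2$, every projection rule is subspace-transitive. On $\R^2$, project one prior orthogonally with respect to one inner product, and all other priors with respect to a nonproportional one. This rule is regular, but $n_v(u)$ is discontinuous in $u$ for suitable $v$. By Lemma \ref{lem:score}(c), it is not given by a score.
\end{example}

\subsection{Rules that minimize a function}

The next proof passes from the absence of cycles to integrability, an idea from the theory of revealed preference \cite{Hou}.

\begin{theorem}\label{thm:gen}
Let $\Pi$ be the rule defined by an admissible score. The following are equivalent.
\begin{itemize}
\item[(a)] $\Pi$ is generated by some function.
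\item[(b)] The form $\omega$ is exact.
\item[(c)] $\Pi$ is generated by a projective Bregman divergence, or by a logarithmic divergence with $c=1$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Suppose $E$ generates $\Pi$. We claim that
\begin{equation}\label{eq:order}
w\ne v,\quad\Gamma(w,v,u)\le0\quad\Longrightarrow\quad E(v,u)<E(w,u).
\end{equation}
If $\Gamma(w,v,u)=0$, then $v$ is the projection of $u$ on the line through $v$ and $w$, and the claim holds. If $\Gamma(w,v,u)<0$, consider $z\mapsto\Gamma(w,z,u)$ on the hyperplane $H=[n_v(u)]$, which misses $w$. It is negative at $v$, and by coercivity it is positive somewhere on $H$. So it vanishes at some $z\in H\setminus\{v\}$. The first case gives $E(v,u)<E(z,u)<E(w,u)$.

Suppose $ds_u-\omega$ were strictly positive along a closed piecewise $C^1$ path. By uniform continuity and Lemma \ref{lem:score}(c), a fine partition would give a cycle of points with $\Gamma(v_{i+1},v_i,u)<0$, contrary to (\ref{eq:order}). Proposition \ref{prop:int} in the Appendix now yields (b).

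Assume (b), and let $D_0$ be as in Lemma \ref{lem:exact}. The differential of $D_0(\cdot,u)$ is $ds_u-\omega$. By monotonicity and Lemma \ref{lem:score}(c), $D_0(\cdot,u)$ increases strictly along every segment leaving $u$. So $D_0$ is positive off the diagonal. By (\ref{eq:three}), it satisfies (\ref{eq:pyth}) at $v=\Pi_Lu$, and therefore generates $\Pi$. This proves (c), which clearly implies (a).
\end{IEEEproof}

\begin{example}\label{ex:skew}
On the open simplex take $h=\mathbf 1=(1,\dots,1)$ and $F_u=\log u+Tu$, where $T$ is a skew-symmetric matrix with $T\mathbf 1=0$. The term $Tu$ does not affect monotonicity. Coercivity holds because $\Gamma(x,v,u)=-\sum_ix_i\log v_i+O(1)$ as $v$ varies. For $T=0$ this is the relative entropy rule. For $T\ne0$, the form $\omega=-(\log x+Tx)\cdot dx$ is not closed. The rule is then regular and subspace-transitive, and no function generates it.
\end{example}

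\section{Pythagorean Divergences}\label{sec:div}

Sufficiency in the following theorem is essentially known \cite{Bre,PW,Won}. The new assertion is necessity.

\begin{theorem}\label{thm:div}
A divergence on $S$ is Pythagorean if and only if it is a projective Bregman divergence or a logarithmic divergence.
\end{theorem}

\begin{IEEEproof}
Let $D=cD_0$ be as in Lemma \ref{lem:exact}. At a local minimizer $v$ on $L$, the form $(\omega-ds_u)_v$ vanishes along $L$. Lemma \ref{lem:score}(c) and (\ref{eq:three}) then give (\ref{eq:pyth}).

Conversely, let $D$ be Pythagorean. The proof has four steps.

(i) \emph{$D$ defines a partial rule near each point $p$.} For a closed ball $B\subset S$ centered at $p$, continuity gives a smaller open ball $W(B)$, also centered at $p$, such that
\[
D(y,u)<\min_{\partial B}D(\cdot,u)\qquad\forall y,u\in W(B).
\]
Let $u\in W(B)$, and let $L$ meet $W(B)$. A minimizer of $D(\cdot,u)$ on $L\cap B$ is interior to $B$, so (\ref{eq:pyth}) holds there. It is therefore the unique minimizer on all of $L$; call it $\Pi_Lu$. Compactness of $B$ and uniqueness make it continuous in $L$.

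Put $W'=W(B)$, and $W=W(B')$ for a closed ball $B'\subset W'$ centered at $p$. Consistency and Definition \ref{def:partial}(a) are clear. If $u,u'$ agree on $L$, then by (\ref{eq:pyth})
\begin{equation}\label{eq:const}
D(\cdot,u)-D(\cdot,u')\ \text{ is constant on }L,
\end{equation}
and this gives Definition \ref{def:partial}(c).

For distinctness, suppose $\Pi_{H_1}u=\Pi_{H_2}u=v\in W'\setminus\{u\}$ with $H_1\ne H_2$. The function $f=D(\cdot,u)-D(\cdot,v)$ equals $D(v,u)$ on $H_1\cup H_2$. The proof of Lemma \ref{lem:agree}(a) applies to $u$ and $v$. So each $q$ near $v$ lies on a hyperplane on which $f$ is constant. If $q$ is close enough to $v$, that hyperplane meets $H_1\cup H_2$, because any limiting hyperplane through $v$ is transversal to $H_1$ or to $H_2$. Hence $D(q,u)=D(v,u)+D(q,v)$ near $v$, and $v$ is a strict local minimizer of $D(\cdot,u)$ on $S$.

Now rotate a line $\ell\ni v$ from a position inside $H_1$ to the line through $u$. Then $\Pi_\ell u$ traces a path from $v$ to $u$ on which $D(\cdot,u)\le D(v,u)$. This is a contradiction.

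(ii) \emph{$D$ has the required form on $W\times W$.} Take the score of Theorem \ref{thm:structure}, and let $x\ne y$ lie in $W$. If $s_u-s_{u'}$ has equal values at $x$ and $y$, then $u,u'$ agree on the line through them. By (\ref{eq:const}) and Lemma \ref{lem:score}(a), there is a continuous $\Phi_{xy}$ with
\[
D(x,u)-D(y,u)=\Phi_{xy}\big(s_u(x)-s_u(y)\big)\qquad\forall u\in W.
\]
For noncollinear $x,y,z$, the pairs $(a,b)=(s_u(x)-s_u(y),\,s_u(y)-s_u(z))$ fill an open connected set, on which $\Phi_{xy}(a)+\Phi_{yz}(b)=\Phi_{xz}(a+b)$. By Pexider's theorem, applied along chains of triples, all the $\Phi_{xy}$ are affine with one slope $c$. Since $D(u,u)=0$, there is a function $\psi$ with
\[
D(x,u)=c\,\big(s_u(x)-s_u(u)\big)+\psi(x)-\psi(u).
\]
As $D(x,u)+D(u,x)>0$ for $x\ne u$, we have $c\ne0$. Put $G=-\psi/c$. Nonnegativity of $D(x,u)$ and $D(u,x)$ places $G(x)-G(u)$ between $s_u(x)-s_u(u)$ and $s_x(x)-s_x(u)$. Both of these are $\omega_u(x-u)+o(|x-u|)$ as $x\to u$. So $dG=\omega$, and Lemma \ref{lem:exact} applies.

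(iii) \emph{The local descriptions fit together.} The functions $s_u-s_{u'}$ have the same level sets as $D(\cdot,u)-D(\cdot,u')$. By Lemma \ref{lem:score}(b) and connectedness, the type is the same throughout $S$.

In the affine case a single $h$ serves everywhere, and the local functions $\varphi$ differ by affine functions on overlaps. In the logarithmic case the forms $\omega$ coincide on overlaps. So $c$ is the same everywhere, and the local functions $N$ differ by constant factors.

Since $S$ is simply connected, we obtain a global $\varphi$ or $N$. The strict convexity or concavity holds locally, hence globally. Let $\tilde D$ be the resulting expression (\ref{eq:breg}) or (\ref{eq:log}), the latter defined where $dN_u(x)>0$. Then $D=\tilde D$ near the diagonal.

(iv) \emph{Equality holds everywhere.} Fix $x$, and let $\Omega$ be the set of $u$ for which $\tilde D(x,u)$ is defined and equals $D(x,u)$. It contains a neighborhood of $x$. It is closed in $S$; in the logarithmic case its defining condition is $dN_u(x)=N(x)e^{D(x,u)/c}$.

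Let $p\in\Omega\setminus\{x\}$. Choose $W\ni p$ as in (i) and (ii), so small that it misses $x$ and $\tilde D(x,\cdot)$ is defined on it. Normalize the parameters by $F_u(x)=0$ or $\theta_u(x)=1$. They then identify $W$ with an open subset of an affine space with direction space $x^\perp$.

Suppose the parameters of $u,u'\in W$ differ by an element of $x^\perp\cap y^\perp$ for some $y\in W$. Then $\tilde D(\cdot,u)-\tilde D(\cdot,u')$ has equal values at $x$ and $y$. The priors also agree on the line through $x$ and $y$, so the same is true of $D$ by (\ref{eq:const}). Since $D=\tilde D$ on $W\times W$, the function $D(x,\cdot)-\tilde D(x,\cdot)$ has equal values at $u$ and $u'$.

The spaces $x^\perp\cap y^\perp$, $y\in W$, span $x^\perp$, so this function is constant near $p$. Thus $\Omega$ is open, and $\Omega=S$.
\end{IEEEproof}

If $D$ is quasiconvex in its first argument, it is enough to assume (\ref{eq:pyth}) at global minimizers, because the minimizers used in step (i) are then automatically global. If $S=\R^d$, every positive affine function is constant. The Pythagorean divergences on $\R^d$ are therefore exactly the ordinary Bregman divergences.

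\section{A Characterization of Relative $\alpha$-Entropy}\label{sec:alpha}

Let $S$ be the open simplex on $\X$, with $|\X|\ge4$. For real $\alpha\ne1$, let $\Ja$ be (\ref{eq:log}) with $c=1/(1-\alpha)$ and with $N$ the power mean of order $\alpha$, which is the geometric mean when $\alpha=0$. This mean is strictly concave on $S$ for $\alpha<1$ and strictly convex for $\alpha>1$. Let $\mathscr J_1$ be relative entropy. Then $\Ia=\alpha\Ja$ for all $\alpha>0$.

Call a rule or a divergence \emph{symmetric} if it is invariant under permutations of $\X$. Say that it \emph{preserves odds} if, whenever $L$ is defined by constraints $\sum_kf_kx_k=0$ that all have $f_i=f_j=0$, the projection $v$ of $u$ on $L$ satisfies
\[
v_i/v_j=u_i/u_j .
\]
For a divergence, the projection is the minimizer, when one exists. Such constraints concern only the conditional distribution on $\X\setminus\{i,j\}$, so this is a weak form of the subset independence of \cite{SJ}. A different route to $\Ia$, through affine invariance within a class of composite scoring rules, is due to Kanamori and Fujisawa \cite{KF}.

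\begin{theorem}\label{thm:alpha}
The following hold.
\begin{itemize}
\item[(a)] A projection rule is regular, subspace-transitive, symmetric, and odds preserving if and only if it is generated by $\Ja$ for some $\alpha\le1$.
\item[(b)] A divergence is Pythagorean, symmetric, and odds preserving if and only if it is a positive multiple of $\Ja$ for some $\alpha\in\R$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
The score of $\Ja$ is given by $\theta_u=u^{\alpha-1}$, or by $F_u=\log u$ if $\alpha=1$. Symmetry is clear, and (\ref{eq:rule}) shows that odds are preserved. For $\alpha\ne1$, (\ref{eq:three}) gives
\[
\Gamma(u,v,u)=(1-\alpha)\big(\Ja(u,v)+\Ja(v,u)\big),
\]
so monotonicity holds exactly when $\alpha<1$. In that case, with $m=\min_iv_i$,
\[
\frac{\theta_v(x)}{\theta_v(v)}\ge\frac{m^{\alpha-1}\min_ix_i}{|\X|\max\{1,m^\alpha\}}\to\infty\qquad(m\to0),
\]
which gives coercivity. Sufficiency now follows from Theorems \ref{thm:rules}, \ref{thm:gen}, and \ref{thm:div}, and from Example \ref{ex:skew}.

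For necessity, Theorem \ref{thm:rules} or Theorem \ref{thm:div} provides a score on $S$. By symmetry and Lemma \ref{lem:score}(b), we may take $h=\mathbf 1$ in the affine case. In the logarithmic case, $\theta_u$ is a multiple of $\mathbf 1$ at the uniform distribution. Let $g(u)$ be the vector $F_u$, or the componentwise logarithm of $\theta_u$.

Fix $i\ne j$ and a small ball $W$ on which Theorem \ref{thm:structure} applies. Normalize the parameters by $g_j=0$. Suppose the parameters of $u,u'\in W$ differ by $f\ne0$, where $f_i=f_j=0$ and $[f]$ meets $W$. Then $u,u'$ agree on $[f]$, so $u_i/u_j=u'_i/u'_j$. As $|\X|-2\ge2$, these $f$ form a nonempty open cone in $\{f\colon f_i=f_j=0\}$. This cone is closed under negation and contains a basis.

Consequently, near each point,
\[
\log(u_i/u_j)=\Phi_{ij}\big(g_i(u)-g_j(u)\big)
\]
with $\Phi_{ij}$ continuous. Pexider's theorem, applied to triples of indices, shows that the $\Phi_{ij}$ are affine with a common slope, which cannot be zero. Thus
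\[
g_i(u)-g_j(u)=\gamma\log(u_i/u_j)+b_{ij},\qquad\gamma\ne0 .
\]
The constants agree on overlapping neighborhoods, so they are the same throughout $S$.

In the affine case the $b_{ij}$ affect neither the rule nor the divergence, and we obtain relative entropy up to a factor. In the logarithmic case, evaluation at the uniform distribution gives $b_{ij}=0$. Then $\theta_u$ is proportional to $u^{\alpha-1}$ with $\alpha=1+\gamma$. In (a), monotonicity forces $\alpha<1$. In (b), the divergence is a multiple of $\Ja$, and the multiple must be positive.
\end{IEEEproof}

\section{Epilogue}\label{sec:epi}

Without locality, regularity and subspace-transitivity still force a linear structure on the priors, which is expressed by (\ref{eq:theta}). The constant $\kappa$ in that equation separates the two types. Relative entropy has $\kappa=0$, and $\Ia$ with $\alpha\neq1$ has $\kappa\ne0$. By Theorem \ref{thm:rules}(c), the $\Ia$ rule with $\alpha<1$ is generated by no Bregman divergence, whether or not of sum form. By Theorem \ref{thm:div}, the reduction of reverse to forward projections through (\ref{eq:pyth}) is available on all linear families only for the divergences (\ref{eq:breg}) and (\ref{eq:log}).

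All of this concerns open convex sets of finite dimension. We have not treated measures without full support or infinite alphabets. We also do not know whether Theorem \ref{thm:div} holds for $d=2$, where Theorem \ref{thm:rules} fails.

\appendices
\section{Absence of Cycles Implies Exactness}

\begin{proposition}\label{prop:int}
Consider a score on $S$. Suppose that there is no $u$ for which $ds_u-\omega$ is strictly positive along a closed piecewise $C^1$ path. Then $\omega$ is exact.
\end{proposition}

\begin{IEEEproof}
It suffices to show that the restriction of $\omega$ to each plane $P$ is exact near each $p\in P$. It is then exact on the convex set $P$, so its integral around every triangle in $S$ vanishes.

By Lemma \ref{lem:score}(a), there is $u_0\ne p$ whose parameter differs from that of $p$ by a small element of $P^\perp$. By Lemma \ref{lem:score}(c), the form $\omega'=\omega-ds_{u_0}$ is nonzero at $p$ and vanishes there on the directions of $P$. We show that $\omega'$ is exact on $P$ near $p$.

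Pass to the chart $x/h(x)$, taking $h=\theta_{u_0}$ in the logarithmic case. On a three-dimensional family containing $P$ on which $\omega'_p\ne0$, choose affine coordinates $(y,z)\in\R^2\times\R$ centered at $p$ such that $P=\{z=0\}$ and
\[
\omega'=a(y,z)\cdot dy+b(y,z)\,dz,\qquad a(0,0)=0,\quad b(0,0)=1.
\]
Put $\chi=0$ and $g_\xi(y)=\xi\cdot y$ in the affine case. Put $\chi=1$ and $g_\xi(y)=\log(1+\xi\cdot y)$ in the logarithmic case. By Lemma \ref{lem:score}(a), there is $\rho>0$ such that each $g_\xi$ with $|\xi|<\rho$ equals some $s_u-s_{u_0}$ on this family, up to a constant. For these $\xi$, the form $dg_\xi-\omega'$ is not strictly positive along any closed path.

Fix a small $\varepsilon>0$, and a neighborhood of $p$ on which $|y|\le1$, $|a|\le\varepsilon$, and $\frac12\le b\le2$. Take a closed axis-parallel square of $P$ inside this neighborhood. Divide it into right isosceles triangles with legs of small length $\delta$.

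We lift each edge, running from $y$ to $y+re$ with $|e|=1$, to a curve $(y+te,z(t))$ such that
\begin{equation}\label{eq:lift}
a\cdot e+b\,z'(t)=\frac{\sigma}{1+\chi\sigma t},\qquad z(0)=z(r)=0,
\end{equation}
for some constant $|\sigma|\le2\varepsilon$. To see that this is possible, consider the initial value problem with $z(0)=0$. For small $\delta$ its solutions satisfy $|z'|\le10\varepsilon$, and $z'$ has the sign of $\sigma$ when $\sigma=\pm2\varepsilon$. If $a,b$ are smooth, the intermediate value theorem gives a $\sigma$ with $z(r)=0$. The continuous case follows by mollification and the Arzel\`a--Ascoli theorem.

Fix one lift for each edge. Let $I$ be the integral of $\omega'$ along the lift, with the sign given by the orientation of the edge. Then $|I|\le4\varepsilon r$. Along the lift, $dg_\xi$ also has the form of the right side of (\ref{eq:lift}), for another value of $\sigma$. That expression is strictly increasing in $\sigma$. Hence, for either orientation, $dg_\xi-\omega'$ is strictly positive along the whole lift whenever the increment of $g_\xi$ exceeds $I$.

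Let $J$ be the sum of the three values of $I$ around one of the triangles. If $J\ne0$, orient the triangle so that $J<0$. The three numbers $I-J/3$ sum to zero and are $O(\varepsilon\delta)$. They are therefore the increments of some $g_\xi$ with $|\xi|=O(\varepsilon)$, where the implied constant is absolute. If $\varepsilon$ was chosen small enough, then $|\xi|<\rho$. But $dg_\xi-\omega'$ is strictly positive along the closed path formed by the three lifts. This contradiction shows that $J=0$.

Summing over the triangles, we find that the values of $I$ along the boundary of the square add up to zero. Each lift has length $O(\delta)$ and the same endpoints as its edge. By uniform continuity of $\omega'$, each $I$ differs from the integral along the straight edge by $o(\delta)$, uniformly over the edges. Letting $\delta\to0$ shows that the integral of $\omega'$ around the square vanishes. By subdivision and continuity, the same holds for all axis-parallel rectangles near $p$, which proves local exactness.
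\end{IEEEproof}

\end{document}
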